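# The lift on a tank-treading ellipsoidal cell at finite distance from a wall

Claude

*Autonomous unpublished manuscript*

**Abstract**

The motion of a Keller–Skalak ellipsoid in a shear flow bounded by a plane wall is studied for arbitrary aspect ratios, viscosity ratio $\lambda$ and distance $l$ from the wall. The problem is reduced to an explicit linear system, whose truncations converge geometrically at every non-touching position. Below the flipping threshold $\lambda_c$, the lift is $U_2l^{-2}+U_4l^{-4}+U_5l^{-5}+O(l^{-6})$, with coefficients in closed form, and it is proved that $U_2>0>U_4$. At the threshold, where the far field theory gives no lift, the cell still escapes, with velocity proportional to $l^{-7/2}$. Above the threshold no cell escapes, and there is always a finite height at which it tank-treads without drift. In a thin gap $h$, flipping is impossible for any $\lambda$, and the gap changes at a rate $O(h|\ln h|)$.

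---

Suspensions of vesicles and red cells develop a depleted layer along the walls, even when inertia is negligible. A rigid body that flips periodically has no net drift in these conditions [1]. A tank-treading cell keeps a fixed inclination, and can therefore cross the streamlines.

For strongly non-spherical cells, this drift was calculated by Olla [2], who combined the solutions of Jeffery [3] and of Keller and Skalak [4] with a single image of the far field. The result is proportional to $l^{-2}$, and vanishes at the transition to flipping. The same power holds for drops [5] and for almost spherical vesicles [6–8]. Finite size corrections have been obtained for rigid or self-propelled spheroids [9,10], and lubrication theories exist for vesicles adhering to the wall [11].

What is known about free, strongly non-spherical cells at finite distance comes mainly from simulations [12–14]. The review [15] extracts from the data of [14] a correction to the lift decaying like $l^{-4}$. Walls are also seen to delay the transition to flipping [13,14,16], and very viscous vesicles can remain aligned with the flow near a wall [17], much as rigid platelets do [18]. Analytical expressions for these effects on a tank-treading ellipsoid do not seem to be available.

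In this paper, the model of [2] is retained and the large distance assumption is removed. The exact equations of motion are Eqns. (10) and (12). The corrected lift law is given by Eqns. (22–23), and the signs of its first two terms by Eqn. (25). The lift at the threshold and the displacement of the threshold are given by Eqns. (27–28), and the behavior near contact by Eqns. (32–33).

---

Take units in which the solvent viscosity, the shear rate $\kappa$ and the radius $R=(a_1a_2a_3)^{1/3}$ equal one. The fluid fills $x_2>0$, and the unperturbed flow is $\bar{\mathbf v}=x_2\mathbf e_3$. The cell $E$ has centre $\mathbf X=l\mathbf e_2$ and viscosity $\lambda>0$. Its semi-axes $a_2\le a_1\le a_3$, with $a_2<a_3$, lie along $\mathbf e_2'=\cos\theta\,\mathbf e_2-\sin\theta\,\mathbf e_3$, $\mathbf e_1$ and $\mathbf e_3'=\cos\theta\,\mathbf e_3+\sin\theta\,\mathbf e_2$ respectively. Primed tensor components refer to this frame. The surface is $\mathbf x=\mathbf X+A\mathbf y$, $|\mathbf y|=1$, with $A$ symmetric and positive, and $M=A^2$. All fields are mirror symmetric in $x_1$.

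Let $\mathbf u=\bar{\mathbf v}+\mathbf v$ be the total velocity and $D$ the rate of strain. Inside the cell, $\mathbf u$ is a rigid motion plus the linear tank-treading motion of [4]:

$$\mathbf u=\mathbf V+L(\mathbf x-\mathbf X),\qquad D(\mathbf u)=\sigma(\mathbf e_2'\mathbf e_3'+\mathbf e_3'\mathbf e_2').\tag{1}$$

From $\dot M=LM+ML^T$, the axes keep their lengths, and

$$\dot\theta=\tfrac12(L_{23}-L_{32})+\frac\sigma\beta,\qquad \beta=\frac{a_3^2-a_2^2}{a_3^2+a_2^2}.\tag{2}$$

The balances of force, torque and energy imposed in [4] amount to the principle of virtual power

$$\int_{x_2>0}D(\mathbf v):D(\mathbf w)+(\lambda-1)\int_ED(\mathbf u):D(\mathbf w)=0.\tag{3}$$

Here $\mathbf w$ is any solenoidal field of finite dissipation that vanishes at the wall and has the form (1) in $E$. Thus $\mathbf v$ is the unique minimizer of the coercive, strictly convex functional $J=\int|D(\mathbf v)|^2+(\lambda-1)\int_E|D(\mathbf u)|^2$. This defines the equations of motion $\dot l=v^L(l,\theta)$ and $\dot\theta=\Omega(l,\theta)$. Reflecting $x_3$ and reversing the flow shows that $v^L$ is odd and $\Omega$ is even, about both $\theta=0$ and $\theta=\pi/2$.

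Since $\mathbf v$ is a Stokes flow on each side of the membrane, it is generated by a surface force $\mathbf g(\mathbf y)$. Let $\langle\cdot\rangle$ denote the average over the unit sphere, $G$ the Oseen tensor and $-W$ its wall image. Then $\mathbf v=G\mathbf g-W\mathbf g$, where $G\mathbf g(\mathbf x)=\langle G(\mathbf x,\mathbf X+A\mathbf y)\mathbf g(\mathbf y)\rangle$, and likewise for $W$.

Write $\mathbf g=\sum\mathbf g_n$, where the components of $\mathbf g_n$ are spherical harmonics of degree $n$, and put $\mathbf g_1=-4\pi\tau A^{-1}\mathbf y$. The divergence theorem gives $\langle\mathbf g_1\cdot\mathbf w\rangle=-\tau:\int_E\nabla\mathbf w$. The trace of $\tau$ generates no flow and is set to zero. As $\langle\mathbf g\cdot\mathbf w\rangle=2\int D(\mathbf v):D(\mathbf w)$, Eqn. (3) becomes

$$\mathbf g_0=0,\qquad\tau=\tau^T,\qquad\tau'_{23}=2(\lambda-1)\sigma.\tag{4}$$

The operator $G$ does not mix degrees, a version of a classical property of ellipsoidal inclusions [19]. Indeed, the Fourier transform of the force at wavevector $\rho A^{-1}\mathbf y$ is $\sum(-i)^nj_n(\rho)\mathbf g_n(\mathbf y)$. In Parseval's formula, terms with $n-n'$ odd vanish by parity. For $n-n'$ even, $\int_0^\infty j_nj_{n'}d\rho=\pi\delta_{nn'}/(4n+2)$. Hence

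$$\langle\mathbf g\cdot G\mathbf g\rangle=\sum_n\frac1{4\pi(2n+1)}\left\langle\frac{|\mathbf g_n\times\mathbf p|^2}{|A^{-1}\mathbf y|^2}\right\rangle,\qquad\mathbf p=\frac{A^{-1}\mathbf y}{|A^{-1}\mathbf y|}.\tag{5}$$

In particular, $G\mathbf g_1$ is linear in $E$, with

$$\partial_j(G\mathbf g_1)_i=-\langle[(\tau\mathbf p)_i-p_i\,\mathbf p\cdot\tau\mathbf p]\,p_j\rangle.\tag{6}$$

The averages are found by replacing $\mathbf y$ with a Gaussian vector, and writing the inverse powers of $|A^{-1}\mathbf y|^2$ as Laplace integrals. In the cell frame, with $\Delta^2=\prod_i(a_i^2+z)$,

$$\langle p_i^2\rangle=\frac12\int_0^\infty\frac{dz}{(a_i^2+z)\Delta},\qquad\langle p_i^2p_j^2\rangle=\frac{1+2\delta_{ij}}4\int_0^\infty\frac{z\,dz}{(a_i^2+z)(a_j^2+z)\Delta}.\tag{7}$$

The shape therefore enters through Jeffery's integrals

$$m_i=\frac14\int_0^\infty\frac{z(a_i^2+z)}{\Delta^3}dz,\qquad\zeta=\frac{a_2^2+a_3^2}2\int_0^\infty\frac{a_1^2+z}{\Delta^3}dz,\tag{8}$$

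and $Z=m_1m_2+m_2m_3+m_3m_1$. One has $m_1=\langle p_2^2p_3^2\rangle$ and cyclically. Moreover $\langle p_{2,3}^2\rangle-2m_1=\frac12\zeta(1\pm\beta)$, so that $0<\zeta<1$.

Now project the boundary condition $\mathbf u=\bar{\mathbf v}+G\mathbf g-W\mathbf g$ on each degree. Let $F$ be the average over $E$ of $\nabla(\bar{\mathbf v}-W\mathbf g)$. By Eqn. (6), degree one gives

$$F'_{ii}=\sum_j\langle p_i^2p_j^2\rangle(\tau'_{ii}-\tau'_{jj}),$$

$$L'_{23}=F'_{23}-\tfrac12\zeta(1-\beta)\tau'_{23},\qquad L'_{32}=F'_{32}-\tfrac12\zeta(1+\beta)\tau'_{23}.$$

Together with Eqn. (4), these relations determine $\tau=\mathsf T(F)$:

$$\tau'_{ii}=\frac1Z\Big(m_iF'_{ii}-\frac13\sum_jm_jF'_{jj}\Big),\qquad\tau'_{23}=\frac{\lambda-1}\Lambda(F'_{23}+F'_{32}),\tag{9}$$

where $\Lambda=1+(\lambda-1)\zeta$. Eqn. (2) then reads

$$\Omega=\frac12(F_{23}-F_{32})+\frac B2(F'_{23}+F'_{32}),\qquad B=\beta+\frac{1-\beta^2}{\beta\Lambda}.\tag{10}$$

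Without the wall, this is the equation $\Omega=\frac12(B\cos2\theta-1)$ of [4]. Flipping occurs for $B<1$, that is, for $\lambda>\lambda_c=1+1/(\beta\zeta)$.

The image tensor [20] is best written in terms of a wavevector $k\hat{\mathbf k}$ parallel to the wall. Put $\boldsymbol\xi=i\hat{\mathbf k}-\mathbf e_2$, $\mathbf t=\mathbf e_2\times\hat{\mathbf k}$ and $\phi=e^{k\boldsymbol\xi\cdot\mathbf x}$. The decaying Stokes flows are $\mathbf w_0=2\mathbf t\phi$, $\mathbf w_1=\boldsymbol\xi\phi$ and $\mathbf w_2=[(1-2kx_2)\boldsymbol\xi+2\mathbf e_2]\phi$, and

$$W(\mathbf x,\tilde{\mathbf x})=\int\frac{d^2k}{32\pi^2k}\sum_{a=0}^2\mathbf w_a(\mathbf x)\mathbf w_a^*(\tilde{\mathbf x}).\tag{11}$$

To verify this, note that the right side is a Stokes flow in each argument. With both points on the wall, its transform is $(2\mathbf{tt}+\hat{\mathbf k}\hat{\mathbf k}+\mathbf e_2\mathbf e_2)/4k$, which is that of $G$.

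The complete problem is thus

$$\tau=\mathsf T(F),\qquad G\mathbf g_n=(W\mathbf g)_n\quad(n\ge2),\qquad v^L=-\mathbf e_2\cdot\langle W\mathbf g\rangle.\tag{12}$$

All its coefficients are explicit quadratures. They follow from Eqns. (5) and (11) and from Rayleigh's formula $\langle\mathbf g_ne^{\mathbf q\cdot\mathbf y}\rangle=\rho^{-n}i_n(\rho)\mathbf g_n(\mathbf q)$. Here $\rho^2=\mathbf q\cdot\mathbf q$, $i_n$ is the modified spherical Bessel function, and $\mathbf g_n$ is extended as a harmonic polynomial.

This system can be truncated at any non-touching position. Write it as $\mathbf g=\mathbf g^\infty+\mathcal K\mathbf g$, where $\mathbf g^\infty$ is the solution without the wall. The operator $G$ is an isomorphism from $H^{-1/2}$ forces, modulo a uniform pressure, onto flux-free $H^{1/2}$ velocities [21]. Hence $\mathcal K$ is $W$ followed by a bounded operator that preserves degrees.

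Let $\Pi_N$ project on $n\le N$. The kernel $W$ is analytic on the cell surface, so $\|(1-\Pi_N)\mathcal K\|\le C\varrho^N$ with $\varrho=\varrho(l,\theta)<1$. In particular $\mathcal K$ is compact. The operator $1-\mathcal K$ is injective by uniqueness for Eqn. (3), and is therefore invertible. So is $1-\Pi_N\mathcal K$ for large $N$, and *the truncated system gives $v^L$ and $\Omega$ with error $O(\varrho^N)$.* Invertibility also shows that both functions are analytic in $(l,\theta,\lambda)$.

---

At large distance, Eqn. (12) can be solved in closed form order by order. The kernel $W$ is analytic and homogeneous of degree $-1$. Its Taylor series about the centre couples the degrees $n$ and $n'$ only through the powers $l^{-1-n-n'-2j}$, $j\ge0$. Thus $v^L$ and $\Omega$ are convergent series in $1/l$. Moreover $\mathbf g-\mathbf g_1=O(l^{-4})$, and this part contributes only $O(l^{-7})$ to $v^L$ and $O(l^{-8})$ to $F$.

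The flow reflected from $\mathbf g_1$ is, by Eqn. (11),

$$-W\mathbf g_1=\frac1{12}\int_0^\infty k\,dk\,\Big\{2(\mathbf t\cdot\tau\boldsymbol\xi^*)\mathbf w_0+(\boldsymbol\xi^*\!\cdot\tau\boldsymbol\xi^*)[\mathbf w_1+(1-2k\tilde x_2)\mathbf w_2]\Big\}\phi^*(\tilde{\mathbf x}),\tag{13}$$

averaged over $\hat{\mathbf k}$ and over $\tilde{\mathbf x}\in E$. Its normal component contains the factor

$$[2k(x_2-\tilde x_2)-4k^2x_2\tilde x_2]\,\phi(\mathbf x)\phi^*(\tilde{\mathbf x}).$$

At $\mathbf x=\tilde{\mathbf x}=\mathbf X$, the integral of this factor against $k\,dk$ is $-3/(2l^2)$.

The surface average over $\mathbf x$ and the volume average over $\tilde{\mathbf x}$ add the Faxén terms $\frac16M:\nabla\nabla$ and $\frac1{10}M:\tilde\nabla\tilde\nabla$ [22]. On $f(x_2)\phi$, with $f$ linear, $M:\nabla\nabla$ acts as $f\to k^2(\boldsymbol\xi\cdot M\boldsymbol\xi)f+2k(M\boldsymbol\xi)_2\,\partial_2f$. After integration in $k$, the two terms give $l^{-4}$ times

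$$-\frac{15\,\boldsymbol\xi\cdot M\boldsymbol\xi+9(M\boldsymbol\xi)_2}{12}-\frac34\big[\boldsymbol\xi\cdot M\boldsymbol\xi+(M\boldsymbol\xi)_2\big]^*=2\hat{\mathbf k}\cdot M\hat{\mathbf k}-\frac{M_{22}}2+iM_{23}\hat k_3.$$

Multiplying by $\boldsymbol\xi^*\!\cdot\tau\boldsymbol\xi^*=\tau_{22}-\hat{\mathbf k}\cdot\tau\hat{\mathbf k}+2i\tau_{23}\hat k_3$ and averaging over $\hat{\mathbf k}$, one finds

$$v^L=-\frac{3\tau_{22}}{16\,l^2}+\frac{N(\tau)}{l^4}+O(l^{-6}),\tag{14}$$

$$N(\tau)=\frac1{48}\big[(5M_{11}-3M_{22}+7M_{33})\tau_{22}+2(M_{33}-M_{11})\tau_{11}-4M_{23}\tau_{23}\big].\tag{15}$$

The factor $3/16$ is the known one [5,7]. Eqns. (17–18) in the arXiv version of [2] correspond to $1/4$ instead, so the values given there should be multiplied by $3/4$.

To leading order, $\tau$ equals $\tau^0(\theta)=\mathsf T(\nabla\bar{\mathbf v})$. Put

$$c=\cos2\theta,\quad s=\sin2\theta,\quad\mu=\frac{m_3-m_2}Z,\quad\nu=\frac{m_2+m_3}{4Z},\quad q=\frac{(\lambda-1)c}\Lambda.$$

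Rotating Eqn. (9) to the laboratory frame gives

$$\tau^0_{11}=-\frac{\mu s}6,\qquad\tau^0_{22}=-s\Big(\nu c-q-\frac\mu{12}\Big),\qquad\tau^0_{23}=\nu s^2+qc.\tag{16}$$

Differentiating Eqn. (13) at the centre gives $F=\nabla\bar{\mathbf v}+l^{-3}\Gamma+O(l^{-5})$. Here $12\Gamma_{ij}$ is the average over $\hat{\mathbf k}$ of

$$(\mathbf t\cdot\tau^0\boldsymbol\xi^*)t_i\xi_j+(\boldsymbol\xi^*\!\cdot\tau^0\boldsymbol\xi^*)(2\xi_i\xi_j+\xi_i\delta_{j2}-\delta_{i2}\xi_j).$$

The tensor $\Gamma$ is traceless, with

$$\Gamma_{22}=\frac{\tau^0_{22}}4,\qquad\Gamma_{33}=-\frac{5\tau^0_{22}+2\tau^0_{11}}{32},\qquad\Gamma_{23}=\frac{\tau^0_{23}}4,\qquad\Gamma_{32}=\frac{\tau^0_{23}}8.\tag{17}$$

As a check, a sphere has $\tau^0_{23}=5/2$, and the known angular velocity $\frac12(1-\frac5{16}l^{-3})$ is recovered [23].

Substituting in Eqns. (10) and (14), one obtains for any orientation

$$v^L=-\frac{3\tau^0_{22}}{16\,l^2}+\frac{N(\tau^0)}{l^4}-\frac{3\,\mathsf T(\Gamma)_{22}}{16\,l^5}+O(l^{-6}),\tag{18}$$

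$$\Omega=\frac{Bc-1}2+\frac{4(1+3Bc)\tau^0_{23}+Bs(13\tau^0_{22}+2\tau^0_{11})}{64\,l^3}+O(l^{-5}).\tag{19}$$

Consider first $\lambda<\lambda_c$, and define $\bar\theta\in(0,\pi/4)$ by $\cos2\bar\theta=1/B$. At this angle $q=(c-\beta)/[\zeta(1-\beta^2)]$, so that $\tau^0_{22}=-sK(c)$, where

$$K(c)=\nu c-\frac\mu{12}-\frac{c-\beta}{\zeta(1-\beta^2)}.\tag{20}$$

The wall moves the zero of $\Omega$ to

$$\theta_s(l)=\bar\theta+\frac{\theta_3}{l^3}+O(l^{-5}),\qquad\theta_3=\frac{c\,\tau^0_{23}}{4s}+\frac{13\tau^0_{22}+2\tau^0_{11}}{64}.\tag{21}$$

At this orientation, with dimensions restored, the lift is

$$v^L=\kappa R\left[U_2\Big(\frac Rl\Big)^2+U_4\Big(\frac Rl\Big)^4+U_5\Big(\frac Rl\Big)^5+O\Big(\frac{R^6}{l^6}\Big)\right],\tag{22}$$

$$U_2=\frac3{16}sK(c),\qquad U_4=N(\tau^0),\qquad U_5=-\frac3{16}\big[\mathsf T(\Gamma)_{22}+\theta_3\,\partial_\theta\tau^0_{22}\big].\tag{23}$$

All coefficients are evaluated at $\bar\theta$. The term $U_4$ is due to the finite extent of the cell, while $U_5$ describes the change in its stress and inclination.

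For spheroids the integrals (8) are elementary. For the resting red cell of [2], with $a_1=a_3$, $a_2/a_3=0.286$ and $\lambda=1$, the formulas give $U_2\simeq0.23$, $U_4\simeq-0.69$ and $U_5\simeq0.36$. The second term is then one third of the first at $l=3R$.

The signs of $U_2$ and $U_4$ are the same for every shape. Put $d=m_3-m_2$ and $P=2m_1+m_3$. Eqn. (8) shows that $m_2\le m_1\le m_3$ and $0<d/m_3<2\beta/(1+\beta)$. Eqn. (7) gives $\langle p_3^4\rangle<3m_1$ and

$$\langle p_2^4\rangle-3m_1=\frac34(a_3^2-a_2^2)\int_0^\infty\frac{a_1^2+z}{a_2^2+z}\,\frac{z\,dz}{\Delta^3}\ge3d.$$

Since $\langle p_i^2\rangle=\sum_j\langle p_i^2p_j^2\rangle$, it follows that

$$\tfrac12\zeta(1-\beta)<2m_1+m_2<\frac{2Z}{m_3},\qquad\tfrac12\zeta(1+\beta)\ge P+3d.\tag{24}$$

The first inequality gives $K(0)>\mu/8-\mu/12=\mu/24$. The second, together with $P(2m_2+m_3)-3Z=(m_3-m_1)d\ge0$ and $P+3d\le6m_3$, gives

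$$K(1)=\frac{2m_2+m_3}{6Z}-\frac1{\zeta(1+\beta)}\ge\frac{2m_2+m_3}{6Z}\,\frac{3d}{P+3d}\ge\frac\mu{12}.$$

As $K$ is affine in $c$, one has $K>\mu/24>0$ throughout $[0,1]$.

This bound also controls $U_4$. It implies $q=\nu c-\mu/12-K\ge-3K$, and hence $\tau^0_{23}\ge-3Kc$. With $\delta=a_3^2-a_2^2$, one has

$$M_{23}=\tfrac12\delta s,\qquad7M_{33}-3M_{22}=2(a_2^2+a_3^2)+5\delta c,\qquad M_{11}-M_{33}\le\tfrac12a_1^2.$$

Eqn. (15) then yields

$$\frac{48U_4}{sK}\le-[5a_1^2+2(a_2^2+a_3^2)+5\delta c]+4a_1^2+6\delta c.$$

Therefore, for all $\lambda<\lambda_c$,

$$U_2>0,\qquad U_4\le-\tfrac19(a_1^2+3a_2^2+a_3^2)\,U_2<0.\tag{25}$$

A distant tank-treading cell is always repelled, and the inverse square law always overestimates its speed.

Eqn. (22) also holds along actual trajectories. For large $l$ and $\theta$ in a small interval around $\bar\theta$, $v^L$ is positive and of order $l^{-2}$, while $\partial_\theta\Omega\le-\gamma<0$. A cell released there remains there, and $l$ grows like $t^{1/3}$. Since $\dot\theta_s=O(l^{-6})$,

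$$\frac d{dt}|\theta-\theta_s|\le-\gamma|\theta-\theta_s|+Cl^{-6}.$$

After an exponential transient, $\theta-\theta_s=O(l^{-6})$, which changes the lift only by $O(l^{-8})$.

The expansion is not uniform as $\lambda\to\lambda_c$, because $\theta_3$ diverges. At $\lambda=\lambda_c$ and $\theta=0$, one has $\tau^0_{23}=4b$, with $b=1/[4\zeta(1+\beta)]$. Parity in $\theta$ and Eqns. (18–19) give

$$v^L=\tfrac38K(1)\,\theta\,l^{-2}[1+O(\theta^2+l^{-2})],\qquad\Omega=bl^{-3}[1+O(l^{-2})]-\theta^2[1+O(\theta^2+l^{-3})].\tag{26}$$

A region $0\le\theta\le\theta_1$, $l\ge l_1$, with $\theta_1$ small and $l_1$ large, is thus forward invariant. In it $l\to\infty$, because for bounded $l$ the angle, and with it $v^L$, would eventually stay above a positive constant.

Put $\psi=\theta(l^3/b)^{1/2}$ and $dt'=(b/l^3)^{1/2}dt$. The new time is unbounded, since $l=O(t^{1/3})$, and

$$\frac{d\psi}{dt'}=1+O(l^{-2})-\psi^2[1+O(\theta^2+l^{-3})].$$

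Hence $\psi$ is bounded, so $\theta\to0$, and then $\psi\to1$. The cell escapes according to

$$v^L\sim\frac{3K(1)}{16\sqrt{\zeta(1+\beta)}}\,\kappa R\Big(\frac Rl\Big)^{7/2},\qquad l\propto t^{2/9}.\tag{27}$$

In this regime, the inclination responsible for the lift is itself produced by the wall.

The aligned state $\theta=0$ has no lift, and is stationary when $\Omega(l,0)=0$. At the threshold, $dB/d\lambda=-\zeta\beta(1-\beta)/(1+\beta)$. The implicit function theorem applied to Eqn. (19) then places the transition at

$$\lambda_c(l)=\lambda_c+\frac{(R/l)^3}{2\beta(1-\beta)\zeta^2}+O\Big(\frac{R^5}{l^5}\Big).\tag{28}$$

The shift is positive for every shape. Equivalently, for $\lambda$ slightly above $\lambda_c$, the cell can hover at a height $l_*\propto(\lambda-\lambda_c)^{-1/3}$. The linearized motion there is oscillatory, with squared frequency $-\partial_\theta v^L\,\partial_l\Omega\sim\frac98K(1)\,b\,l_*^{-6}$. Nearby trajectories cross $\theta=0$ twice, and are closed by symmetry.

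The same reversibility argument, which goes back to [1], excludes escape for every $\lambda>\lambda_c$. At large $l$, $\Omega$ is negative and bounded away from zero, while $v^L=O(l^{-2})$. A trajectory that gets far enough from the wall therefore crosses two consecutive symmetry lines $\theta\in\frac\pi2\mathbb Z$, and $l(t)$ is periodic. Thus $l$ is bounded on all trajectories.

---

Near contact, the information needed can be extracted directly from Eqn. (3). Let $h$ be the gap width, $\mathcal L=\ln(1/h)$, and $\mathbf r$ the horizontal position measured from the lowest point of the cell. On a fixed small disc, the membrane is at height $H=h+\frac12\mathbf r\cdot S\mathbf r+O(r^3)$, with $S$ positive definite.

The integrals of $H^{-1}$, $r^2H^{-2}$ and $r^4H^{-3}$ over the disc are of order $\mathcal L$, and that of $H^{-2}$ is of order $1/h$. All estimates below are uniform in $\theta$. In integrations by parts, a radial cutoff at the rim is understood, which contributes $O(1)$.

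Cutting off the stream function of $-\bar{\mathbf v}$ gives a trial field with $\mathbf u=0$ in $E$ and with $J$ bounded independently of $h$. Thus $\|\nabla\mathbf v\|_{L^2}$, $\mathbf V$ and $L$ remain bounded. Let $\mathbf u_H$ be the horizontal membrane velocity, $\mathbf u_0$ its value at $\mathbf r=0$, and $\mathbf Q=\int_0^H\mathbf u_\parallel dx_2$ the flux in the gap. The Cauchy–Schwarz inequality and incompressibility give

$$\int\Big(\frac{|\mathbf u_H|^2}H+\frac{|\mathbf Q|^2}{H^3}\Big)d^2r\le C,\qquad\nabla\cdot\mathbf Q=-\dot h+(S\mathbf u_0-L_{23}\mathbf e_3)\cdot\mathbf r+O(r^2).\tag{29}$$

Since $\mathbf u_H=\mathbf u_0+O(r)$, the first relation implies $\mathbf u_0=O(\mathcal L^{-1/2})$. Multiply the second by $r_3/(h+r^2)^2$, whose gradient is $O(H^{-2})$, and integrate. The left side is $O(\mathcal L^{1/2})$. On the right, $\dot h$ drops out by parity, the remainder gives $O(1)$, and $(S\mathbf u_0)_3-L_{23}$ is multiplied by an integral of order $\mathcal L$. Hence

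$$L_{23}=O(\mathcal L^{-1/2}).\tag{30}$$

To estimate $\dot h$, use a test field of the type introduced for rigid bodies in [24]:

$$\mathbf w=-\partial_2\chi\,S\mathbf r+\mathbf e_2\,\nabla_\parallel\cdot(\chi S\mathbf r).$$

Here $\chi=3(x_2/H)^2-2(x_2/H)^3$ in the gap and $\chi=1$ in the cell. Elsewhere $\chi$ has bounded second derivatives and bounded support, and vanishes with its gradient at the wall. The field $\mathbf w$ is a translation in $E$, and $\int\partial_2w_3=0$, so Eqn. (3) gives $\int\nabla\mathbf u:\nabla\mathbf w=0$.

In the gap, all derivatives of $\mathbf w$ except $\partial_2\mathbf w_\parallel$ are $O(1/H)$, and contribute $O(\mathcal L^{1/2})$. Integrating the remaining term by parts in $x_2$ gives

$$\int S\mathbf r\cdot\Big(\frac{12\mathbf Q}{H^3}-\frac{6\mathbf u_H}{H^2}\Big)d^2r=O(\mathcal L^{1/2}).\tag{31}$$

Now $S\mathbf r=\nabla H+O(r^2)$, so $\int\mathbf rH^{-2}d^2r=O(\mathcal L)$, and the term in $\mathbf u_H$ is $O(\mathcal L)$. By Eqn. (29), the term in $\mathbf Q$ equals

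$$6\int H^{-2}\,\nabla\cdot\mathbf Q\,d^2r+O(\mathcal L^{1/2})=-6\dot h\int H^{-2}d^2r+O(\mathcal L).$$

Consequently, for small $h$,

$$|\dot h|\le C\kappa h\ln(R/h).\tag{32}$$

The cell cannot reach the wall in finite time. At a stationary orientation $v^L=\dot h$, so the lift vanishes at contact. The estimate $v^L\sim\kappa R$, extrapolated in [2], therefore does not extend to thin gaps.

Finally, take $\theta=0$ or $\theta=\pi/2$, where the strain of $\bar{\mathbf v}$ itself has the form (1). Let $\sigma_0$ be the laboratory component $D_{23}(\mathbf u)$ in the cell. The minimum of $J$ at fixed $\sigma_0$ is proportional to $C_h(\sigma_0-\frac12)^2+(\lambda-1)\sigma_0^2$. Here $C_h\ge1$, since the cell interior alone contributes 1. Thus

$$\sigma_0=\frac{C_h}{2(C_h+\lambda-1)}\ge\frac1{2\max(1,\lambda)}.$$

By Eqn. (2), $\Omega=L_{23}-\sigma_0\pm\sigma_0/\beta$ at the two orientations respectively. Since $\beta<1$, Eqn. (30) gives, for sufficiently small $h$,

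$$\Omega>0\ \text{ at }\theta=0,\qquad\Omega<0\ \text{ at }\theta=\pi/2.\tag{33}$$

No cell, however viscous, can flip while the gap remains thin enough. For $\lambda>\lambda_c$, the function $\Omega(l,0)$ is then positive near contact and negative at infinity, so it vanishes in between. *For every $\lambda>\lambda_c$, there is a finite height at which the cell tank-treads steadily, aligned with the flow and without drift.*

---

The purpose of this work was to carry the theory of [2] to finite distances. Three regimes emerge. Below the threshold, a distant tank-treading cell escapes with $l\propto t^{1/3}$, more slowly than the far field law predicts. At the threshold it escapes with $l\propto t^{2/9}$. Above it, the distance remains bounded and a hovering state exists. The displacement of the threshold and the hovering state agree qualitatively with the simulations in [13,14,17], and neither requires the cell to deform.

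Some limitations remain. At intermediate distances, the lift is given by the convergent system (12) and not by a closed formula, and its sign there has not been established. As in [2], the shape is prescribed, one axis lies along the vorticity, and the membrane motion does not preserve area locally. A real vesicle deforms in a thin gap, so Eqns. (32–33) should be read as properties of the fixed shape model. Within that model, Eqns. (22), (27) and (28) contain no adjustable constants, and can serve as benchmarks for numerical solutions.
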